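\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[unicode=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Twelve linear extensions for posets of treewidth two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seweryn showed that a poset has dimension at most \(12\) if its cover graph has treewidth at most \(2\).
We give a shorter and more direct proof, in which the twelve linear extensions are constructed explicitly.
We also exhibit such a poset of dimension at least \(6\).
\end{abstract}
\maketitle

\section{Introduction}

The \emph{dimension} of a finite partially ordered set (poset) \(P\) is the smallest number of linear orders whose intersection is the order of \(P\).
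The \emph{cover graph} of \(P\) has the elements of \(P\) as vertices, and an edge \(xy\) whenever \(x<y\) and no element lies strictly between \(x\) and \(y\).

Some restrictions on the cover graph force the dimension to be small.
Trotter and Moore~\cite{trotter-moore} obtained the bound \(3\) for forests, and Felsner, Trotter and Wiechert~\cite{ftw} the bound \(4\) for outerplanar graphs.
For pathwidth \(2\), Bir\'o, Keller and Young~\cite{bky} gave the bound \(17\), which Wiechert~\cite{wiechert} lowered to \(6\).
No bound exists for treewidth \(3\), by a construction of Kelly~\cite{kelly}.
The remaining case of treewidth \(2\) was settled by Joret et al.~\cite{joret-et-al} with the bound \(1276\).
Seweryn~\cite{seweryn} then found a much shorter argument with a better constant (see also~\cite[Chapter~2]{thesis}).
The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[Seweryn]\label{thm:main}
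  If the cover graph of a finite poset \(P\) has treewidth at most \(2\), then the dimension of \(P\) is at most \(12\).
\end{theorem}

The outline of our proof comes from~\cite{seweryn}.
We embed the cover graph in a series-parallel graph, use the symmetries of its decomposition, and divide the incomparable pairs into two types, which take four and eight linear extensions.
Our Claim~\ref{clm:rails} is a variant of an observation made there.
The difficulty in~\cite{seweryn} lies in the second type, where alternating cycles are excluded by following chains through a special tree-decomposition.

We replace that analysis with one recursive rule, which needs neither alternating cycles nor tree-decompositions.
The two parts of a series or parallel composition meet in at most one vertex other than the sink.
So we move everything below the sink to the front, and merge the rest as if the parts met in a cut vertex.
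The merge itself is a variant of the one used for cut vertices by Trotter, Walczak and Wang~\cite{tww}.

Seweryn also raised the problem of finding a poset of dimension greater than \(4\) whose cover graph has treewidth \(2\).
We know of no earlier example, and we give one in Section~\ref{sec:lower}, independently of the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
  Some finite poset of dimension at least \(6\) has a cover graph of treewidth at most \(2\).
\end{theorem}

\section{Poset preliminaries}

For an element \(x\) of a poset \(P\), put \(U(x)=\{z : x\le z\}\) and \(D(x)=\{z : z\le x\}\).
If \(u\le v\), then the cover graph contains a path from \(u\) to \(v\) all of whose vertices \(z\) satisfy \(u\le z\le v\).

A \emph{linear extension} of \(P\) is a listing of its elements in which \(u\) precedes \(v\) whenever \(u<v\).
It \emph{reverses} a pair \((x,y)\) if \(y\) precedes \(x\).
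The dimension of \(P\) is at most \(d\) when there are \(d\) linear extensions such that every ordered pair of incomparable elements is reversed by one of them.

The \emph{dual} \(P^d\) is obtained by inverting the order of \(P\), and it has the same cover graph.
A linear extension of \(P^d\) that reverses \((y,x)\) becomes, when read backwards, a linear extension of \(P\) that reverses \((x,y)\).

\section{Treewidth \(2\) and series-parallel graphs}

A \emph{series-parallel graph} \(H\) has two distinct \emph{terminals}, the \emph{source} \(s_H\) and the \emph{sink} \(t_H\).
It is either the single edge \(s_Ht_H\), or the union of two edge-disjoint series-parallel graphs \(H_1\) and \(H_2\), its first and second \emph{child}, composed in one of two ways:
\begin{itemize}
  \item in \emph{series}: \(s_H=s_{H_1}\), \(t_H=t_{H_2}\), and the only common vertex of the children is \(t_{H_1}=s_{H_2}\);
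  \item in \emph{parallel}: \(s_H=s_{H_1}=s_{H_2}\), \(t_H=t_{H_1}=t_{H_2}\), and the children have no other common vertex.
\end{itemize}
Treewidth enters the proof only through the following classical fact (see, e.g., \cite{bls}).

\begin{theorem}\label{thm:sp}
  The graphs of treewidth at most \(2\) are exactly the subgraphs of series-parallel graphs.
\end{theorem}

A \emph{decomposition} of a series-parallel graph \(G\) is the ordered binary tree recording one construction of \(G\), with sources and sinks specified.
Its nodes are subgraphs of \(G\), which we call \emph{pieces}.
The root is \(G\), the leaves are the edges of \(G\), and the pieces containing a piece \(H\) are \(H\) and its ancestors.
A vertex of \(H\) is \emph{inner} if it is not a terminal of \(H\).
An inner vertex of a child is inner in the parent and does not belong to the other child.
Going up the tree, we obtain the following.

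\begin{observation}\label{obs:inner}
  If \(v\) is an inner vertex of a piece \(H\), then \(v\) is inner in every piece containing \(H\), and all edges of \(G\) incident with \(v\) belong to \(H\).
\end{observation}

We use two operations on decompositions.
\emph{Mirroring} exchanges the source with the sink in every piece, and the first child with the second in every composition.
\emph{Flipping} exchanges the two children in every parallel composition.
Both produce a decomposition with the same pieces, each having the same set of terminals as before.
They are commuting involutions, so any decomposition belongs to a set of at most four decompositions closed under both.

\section{The proof}

Let \(P\) be as in Theorem~\ref{thm:main}; we may assume that it has at least three elements.
Take a series-parallel graph \(G\) containing the cover graph of \(P\).
Adding isolated elements to \(P\) does not decrease its dimension, so we may assume that the ground set of \(P\) is \(V(G)\).
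Fix a set \(\mathcal T\) of at most four decompositions of \(G\) as above.
Inequalities between vertices always refer to \(P\).

By Observation~\ref{obs:inner}, a path can leave the inner vertices of a piece only through a terminal.
Applied to paths in the cover graph, this gives the next observation.

\begin{observation}\label{obs:sep}
  Let \(H\) be a piece.
  If \(u\le v\), one of \(u,v\) lies in \(H\), and the other is not an inner vertex of \(H\), then \(u\le z\le v\) for a terminal \(z\) of \(H\).
  In particular, if \(x\) lies in \(H\) and \(U(x)\) contains no terminal of \(H\), then \(U(x)\) consists of inner vertices of \(H\); likewise for \(D(x)\).
\end{observation}

Let \((x,y)\) be an incomparable pair.
As \(G\) is connected and has at least three vertices, we can choose two distinct edges, one incident with \(x\) and one with \(y\).
The smallest piece containing both edges has one child \(X\) containing \(x\) and another child \(Y\) containing \(y\).
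Fix such \(X\) and \(Y\) for each pair.
The pair is of \emph{type \(1\)} if \(U(x)\) contains no terminal of \(X\) or \(D(y)\) contains no terminal of \(Y\), and of \emph{type \(2\)} otherwise.
We reverse the pairs of type \(1\) with four linear extensions, and those of type \(2\) with eight.

\subsection{Pairs of type 1}

Number the edges of \(G\) from left to right, as the leaves of one decomposition in \(\mathcal T\).
Let \(f(z)\) be the least number of an edge with an end in \(U(z)\).
If \(z\le z'\), then \(U(z')\subseteq U(z)\), so \(f(z)\le f(z')\).
Hence sorting \(P\) by increasing \(f\), with ties broken by any linear extension, gives a linear extension.
Numbering the edges from right to left gives a second one.

Suppose that \(U(x)\) contains no terminal of \(X\).
By Observations~\ref{obs:sep} and~\ref{obs:inner}, every edge with an end in \(U(x)\) belongs to \(X\).
In one of the two numberings the edges of \(Y\) come before those of \(X\), and then \(f(y)<f(x)\).
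So one of our two linear extensions reverses \((x,y)\).
The same construction in \(P^d\) gives two more, for the pairs in which \(D(y)\) contains no terminal of \(Y\).

\subsection{Pairs of type 2}

Given a decomposition and a piece \(H\) with children \(H_1,H_2\), call a pair \((x,y)\) \emph{forward at \(H\)} if \(x\in V(H_1)\), \(y\in V(H_2)\), \(x\not\le y\), and
\[
  x\le s_J \quad\text{and}\quad t_J\le y \qquad\text{for some } J\in\{H,H_1,H_2\}.
\]

Every pair \((x,y)\) of type \(2\) is forward at the parent \(H\) of \(X\) and \(Y\) in some decomposition from \(\mathcal T\).
Indeed, we have \(x\le a\) and \(b\le y\) for a terminal \(a\) of \(X\) and a terminal \(b\) of \(Y\), and \(a\ne b\) because \(x\not\le y\).
If the composition is in series, mirror if necessary so that \(X=H_1\); then \(a\) and \(b\) are the source and the sink of one of \(H,H_1,H_2\).
If it is in parallel, mirror if necessary so that \((a,b)=(s_H,t_H)\), and then flip if necessary so that \(X=H_1\).

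The definition is self-dual: \((x,y)\) is forward at \(H\) if and only if \((y,x)\) is forward at \(H\) for \(P^d\) and the mirrored decomposition.
This symmetry exchanges the two alternatives in the next claim.

\begin{claim}\label{clm:rails}
  If \((x,y)\) is forward at \(H\), then \(x\not\le t_K\) for all pieces \(K\supseteq H\), or \(s_K\not\le y\) for all pieces \(K\supseteq H\).
\end{claim}
\begin{proof}
  Let \(K\supseteq H\) be the smallest piece with \(x\le t_K\) or \(s_K\le y\); if there is none, we are done.
  Every child shares its source or its sink with its parent, so the two inequalities cannot both hold.
  Indeed, for \(K\ne H\) this would contradict minimality, and for \(K=H\) it would give \(x\le s_J=s_H\le y\) or \(x\le t_H=t_J\le y\), where \(J\) is as in the definition of a forward pair.

  By symmetry, assume that \(x\le t_K\) and \(s_K\not\le y\).
  Since \(x\not\le y\), also \(t_K\not\le y\).
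  By Observation~\ref{obs:sep}, \(D(y)\) consists of inner vertices of \(K\), so it contains no source of a piece containing \(K\).
  By minimality, it contains no source of a smaller piece containing \(H\).
\end{proof}

Now we construct the linear extensions.
Only (b) and (c) below are needed later; (a) and (d) carry the induction.

\begin{lemma}\label{lem:main}
  Given a decomposition of \(G\), one can assign to every piece \(H\) a linear extension \(L_H\) of the subposet on \(V(H)\) so that, with \(s=s_H\) and \(t=t_H\), the following hold for all \(x,y\in V(H)\).
  \begin{enumerate}
    \item[(a)] If \(x\not\le t\), then \(t\) precedes \(x\) in \(L_H\).
    \item[(b)] If \(x\not\le t\) and \(L_{H_i}\) reverses \((x,y)\) for a child \(H_i\) of \(H\), then so does \(L_H\).
    \item[(c)] If \(x\not\le t\) and \((x,y)\) is forward at \(H\), then \(L_H\) reverses \((x,y)\).
    \item[(d)] If \(t\le y\) and \(s\not\le y\), then \(y\) precedes \(s\) in \(L_H\).
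  \end{enumerate}
\end{lemma}
\begin{proof}
  If \(H\) is an edge, list \(t\) before \(s\) unless \(s<t\).
  Then (a) and (d) hold, while (b) and (c) are vacuous.

  Otherwise, suppose that \(L_{H_1}\) and \(L_{H_2}\) have been constructed.
  Let \(p\) be the source of \(H_2\).
  It is the sink of \(H_1\) in a series composition and equals \(s\) in a parallel one.
  In both cases the terminals of \(H_2\) are \(p\) and \(t\), and \(p\) is the only common vertex of the children apart from possibly \(t\).
  Write \(L_{H_i}=A_i\,p\,B_i\) and form the sequence
  \[
    M=A_2\,A_1\,p\,B_2\,B_1 .
  \]
  It contains both \(L_{H_1}\) and \(L_{H_2}\) as subsequences, and only \(t\) can occur in it twice.
  To obtain \(L_H\), delete the elements of \(D(t)\) from \(M\) and list them at the front, once each, in any order consistent with \(P\).
  Properties (a) and (b) are immediate.

  To see that \(L_H\) is a linear extension, let \(u<v\) be vertices of \(H\).
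  If \(u\in D(t)\), then \(u\) precedes \(v\) by construction.
  Otherwise neither vertex was moved, and we may assume that they do not lie in a common child.
  By Observation~\ref{obs:sep}, \(u\le z\le v\) for a terminal \(z\) of \(H_2\), and \(z=p\) since \(u\not\le t\).
  Thus \(u,p,v\) occur in this order in \(M\).

  For (c), let \(J\) be as in the definition of a forward pair.
  We may assume that \(y\notin D(t)\), so it suffices to show that \(y\) precedes \(x\) in \(M\).
  If \(x\le p\), then \(p\not\le y\), so \(t_J\ne p\).
  Hence \(t=t_J\le y\), and (d) for \(H_2\) puts \(y\) in \(A_2\), before \(x\).
  If \(x\not\le p\), then \(s_J\ne p\), so the composition is in series.
  Now (a) for \(H_1\) puts \(x\) in \(B_1\), after \(y\).

  For (d), note that \(s\not\le t\).
  If \(y\) lies in \(H_2\), then \((s,y)\) is forward at \(H\) with \(J=H\), and (c) applies.
  If \(y\) lies in \(H_1\), then Observation~\ref{obs:sep} gives \(t\le z\le y\) for a terminal \(z\) of \(H_1\).
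  Since \(z\ne s\), we have \(t_{H_1}\le y\).
  So \(y\) precedes \(s\) in \(L_{H_1}\) by (d) for \(H_1\), and hence in \(L_H\) by (b).
\end{proof}

For each decomposition in \(\mathcal T\), apply Lemma~\ref{lem:main} to \(P\) and to \(P^d\), and take the resulting \(L_G\), read backwards in the case of \(P^d\).
This gives at most eight linear extensions of \(P\).

Let \((x,y)\) be of type \(2\), and choose a decomposition in \(\mathcal T\) in which it is forward at a piece \(H\).
If \(x\not\le t_K\) for all pieces \(K\supseteq H\), then \(L_H\) reverses \((x,y)\) by (c), and so does \(L_G\) by repeated use of (b).
Otherwise, by Claim~\ref{clm:rails}, the same reasoning applies to \((y,x)\) in \(P^d\) with the mirrored decomposition.
Thus one of the eight linear extensions reverses \((x,y)\), and Theorem~\ref{thm:main} follows.
\qed

\section{A lower bound}\label{sec:lower}

The \(4\)-dimensional example in~\cite{ftw} attaches many small posets to a single element.
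We adapt this idea by attaching them to a two-element chain.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Let \(n=3^5+1\).
  Consider the poset on \(5n+2\) elements generated by \(s<t\) and the relations
  \[
    a_i<m_i<c_i,\qquad a_i<s<c_i,\qquad b_i<m_i<d_i,\qquad b_i<t<d_i\qquad(1\le i\le n).
  \]
  These relations form a series-parallel graph: compose the \(4\)-cycles \(s\,a_i\,m_i\,c_i\) and \(m_i\,b_i\,t\,d_i\) in series at \(m_i\), and compose the \(n\) resulting graphs and the edge \(st\) in parallel.
  So the cover graph has treewidth at most \(2\).

  Suppose that the order is the intersection of five linear extensions.
  In each of them, every \(m_i\) has one of three positions: before \(s\), between \(s\) and \(t\), or after \(t\).
  Since \(n>3^5\), there are \(i\ne j\) such that \(m_i\) and \(m_j\) share their position in each of the five.

  We have \(a_i\not\le m_j\), \(b_i\not\le c_j\) and \(m_i\not\le d_j\), so each of the pairs \((a_i,m_j)\), \((b_i,c_j)\), \((m_i,d_j)\) is reversed by one of the five extensions.
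  \begin{itemize}
    \item If \(m_j\) precedes \(a_i\), then \(m_j\) precedes both \(m_i\) and \(s\).
    \item If \(c_j\) precedes \(b_i\), then both \(m_j\) and \(s\) precede both \(m_i\) and \(t\).
    \item If \(d_j\) precedes \(m_i\), then both \(m_j\) and \(t\) precede \(m_i\).
  \end{itemize}
  The common position of \(m_i\) and \(m_j\) is, respectively, before \(s\), between \(s\) and \(t\), and after \(t\).
  Hence \(m_j\) precedes \(m_i\) in three different extensions.
  By symmetry, \(m_i\) precedes \(m_j\) in three others, a contradiction.
\end{proof}

\end{document}
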